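\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}
\newtheorem{result}{Result}

\begin{document}

\title{Robin boundary conditions in rotating acoustic BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an analog model for scalar fields on the rotating BTZ black hole. A gas swirls, with no external force, through a thin annular nozzle with one elastic wall. A single nozzle reproduces all angular modes on the whole exterior, from the conformal boundary through the event horizon. For every nonextremal black hole, such a nozzle exists if and only if the squared mass of the field is at least its conformal value. If the walls are rigid and the black hole rotates, only the massless field can be reproduced, by a unique nozzle that we give in closed form. We show that Robin boundary conditions correspond to an acoustic inertance at the inlet, with no symmetry imposed on the initial data. This inlet is passive exactly when the black hole has no growing modes.
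\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sound in an irrotational flow obeys the wave equation of a curved spacetime~\cite{unruh,visser}. This observation underlies the field of analog gravity~\cite{review}, in which both superradiance~\cite{torres1} and ringdown~\cite{torres2} have been measured in rotating flows.

Asymptotically anti-de Sitter spacetimes add a further ingredient, because a field on them evolves only after a boundary condition is chosen at infinity~\cite{ishibashi}. On the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole~\cite{btz}, sufficiently light scalar fields admit a family of Robin boundary conditions (RBCs)~\cite{garbarz}. When the black hole rotates, some RBCs support stationary clouds~\cite{clouds} and superradiant modes~\cite{dappiaggi}, neither of which occurs for the Dirichlet condition.

De Oliveira, Mosna and Pitelli~\cite{omp} gave an acoustic model of RBCs. Using the inverse method of Ref.~\cite{abdalla}, they found a Laval nozzle for the mode $m=0$ of the conformally coupled field on the static BTZ black hole. They then extended the effective potential by reflection and added a delta function at the junction. The even quasinormal modes (QNMs) of the extended nozzle obey a Robin condition, the odd ones obey the Dirichlet condition, and the nozzle exists only for stable RBCs. That model has no rotation, needs a new nozzle for each $|m|$, and isolates the Robin spectrum only for even initial data.

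The other BTZ analogs known to us do not remove these restrictions. De Oliveira and Mosna~\cite{om} obtained the massless field on the static black hole from a flow driven by an external potential. Giacomelli and Liberati~\cite{giacomelli} put the rotating metric in acoustic form, up to a conformal factor and on a bounded range of radii, and Chen, Zhang and Zhang~\cite{chen} approximated that form with an optical vortex. Garza, Kabat and van Gelder~\cite{garza} described the rotating black hole by flows on curved slices, as a way to visualize the geometry, without requiring the flows to be physical.

Here we remove all three restrictions. We use an annular nozzle, in which the gas fills a narrow gap around a surface of revolution, so that the angle of the black hole is a physical angle in the laboratory. Two of our tools come from earlier work. Aur\'egan {\it et al.}~\cite{auregan} used a compliant wall to control the wave speed in a one-dimensional analog black hole. Hossenfelder and Zingg~\cite{hossenfelder} used conformal rescalings to relate acoustic fields to fields with a different mass.

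For every nonextremal BTZ black hole with curvature radius $l$, we find a force-free nozzle that reproduces the full Klein-Gordon equation whenever the mass of the field obeys $\mu^2l^2\ge-3/4$. We prove that this bound cannot be lowered. We also show that the elastic wall is needed: with rigid walls and nonzero rotation, only $\mu=0$ is possible. In that case the rotating BTZ metric is exactly the acoustic metric of a flow of constant speed on a surface of constant negative curvature. We then translate each RBC into a local condition at the inlet, independent of the frequency and of $m$, and show that the stable RBCs are precisely those for which the inlet is passive. Throughout, ``exact'' refers to the thin-gap equations, the two-dimensional counterpart of the quasi-one-dimensional equations used in Refs.~\cite{omp,abdalla}.

Section~\ref{sec:nozzle} sets up and solves the inverse problem for the nozzle. Section~\ref{sec:robin} treats RBCs, quasinormal modes and stability, and Sec.~\ref{sec:conclusion} summarizes the results. The Appendix contains the classification of rigid nozzles.

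\section{The nozzle analog to the rotating BTZ black hole}
\label{sec:nozzle}

\subsection{Scalar waves on the rotating black hole}

We set $l=1$ and use $y=1/r$ as radial coordinate. The BTZ metric is
\begin{equation}
g=\frac{1}{y^2}\left[-q\,dT^2+\frac{dy^2}{q}+(d\Theta-W dT)^2\right],
\label{eq:btz}
\end{equation}
where $\Theta$ has period $2\pi$ and
\begin{equation}
q=(1-r_+^2y^2)(1-r_-^2y^2),\qquad W=r_+r_-y^2 .
\end{equation}
Here $r_+>0$ and $0\le r_-\le r_+$. The mass and angular momentum are $M=r_+^2+r_-^2$ and $J=2r_+r_-$, and we write $\Delta=r_+^2-r_-^2$. The conformal boundary is at $y=0$ and the event horizon is at $y=1/r_+$.

The tortoise coordinate is $r_*=-\int_0^y dy/q$. In the ingoing coordinates defined by $dV=dT+dr_*$ and $d\tilde\Theta=d\Theta+Wdr_*$, the metric is regular on the future horizon:
\begin{equation}
g=\frac{1}{y^2}\left[-q\,dV^2-2\,dV dy+(d\tilde\Theta-W dV)^2\right].
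\label{eq:ingoing}
\end{equation}

The scalar field satisfies
\begin{equation}
(\Box_g-\mu^2)\Psi=0 .
\label{eq:kg}
\end{equation}
We put $\nu=\sqrt{1+\mu^2}$. Conformal coupling corresponds to $\mu^2=-3/4$, that is, to $\nu=1/2$.

Solutions $\Psi_0$ that depend only on $r$ obey
\begin{equation}
\frac1r\frac{d}{dr}\left[\frac{(r^2-r_+^2)(r^2-r_-^2)}{r}\frac{d\Psi_0}{dr}\right]=\mu^2\Psi_0 ,
\label{eq:zero}
\end{equation}
whose indicial exponents at $y=0$ are $1\pm\nu$. Any positive solution can be used to remove the mass term. In three dimensions we have, for every function $\phi$,
\begin{align}
(\Box_g-\mu^2)(\Psi_0\phi)&=\Psi_0^{-1}\nabla_a\left(\Psi_0^2\nabla^a\phi\right)\nonumber\\
&=\Psi_0^5\,\Box_{\tilde g}\phi,\qquad \tilde g=\Psi_0^4\,g .
\label{eq:rescale}
\end{align}

For $\Delta>0$, Eq.~\eqref{eq:zero} is the Legendre equation of degree $j=(\nu-1)/2$ in the variable $\xi=(2r^2-M)/\Delta$. The horizon is at $\xi=1$, and the solutions bounded there are
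\begin{equation}
\Psi_0\propto P_j(\xi).
\label{eq:legendre}
\end{equation}
For $\nu\ge1/2$, Laplace's integral~\cite{nist}
\begin{equation}
P_j(\xi)=\frac1\pi\int_0^\pi\left(\xi+\sqrt{\xi^2-1}\cos\tau\right)^j d\tau
\end{equation}
shows that $P_j>0$ for $\xi\ge1$, and that $\xi^{-j}P_j$ has a finite positive limit as $\xi\to\infty$. We normalize this solution so that $\Psi_0\sim y^{1-\nu}$ as $y\to0$.

\subsection{Sound waves in an annular nozzle}

Consider a surface of revolution with line element $ds^2+R(s)^2d\theta^2$. The arc length $s$ increases downstream, and the inlet is at $s=0$. For the surface to lie in Euclidean space we need $|dR/ds|\le1$. An inviscid gas fills a narrow gap of width $H$ around the surface. It is polytropic, $p\propto\rho^\gamma$ with $\gamma>1$, and we write $\kappa=(\gamma-1)/2$.

One wall is rigid. The other may yield to the local pressure, like a bed of independent springs:
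\begin{equation}
\delta H=\chi(s)\,\delta p,\qquad \chi\ge0 .
\end{equation}
Rigid nozzles have compliance $\chi=0$.

Let $\Sigma=\rho H$ be the mass per unit area and $w=\int dp/\rho$ the specific enthalpy. For irrotational flow with potential $\Phi$ and no external force, the thin-gap equations are
\begin{align}
\partial_t\Sigma+\nabla\cdot(\Sigma\nabla\Phi)&=0,\label{eq:mass}\\
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+w&=\text{const},\label{eq:euler}
\end{align}
where $\nabla$ acts on the surface. A steady axisymmetric flow has meridional velocity $v(s)>0$ and angular velocity $\Omega(s)$. For such a flow, continuity, irrotationality and Eq.~\eqref{eq:euler} read
\begin{gather}
\Sigma Rv=Q,\qquad R^2\Omega=B,\label{eq:QB}\\
c_f^2+\kappa\left(v^2+B^2/R^2\right)=c_0^2 .\label{eq:bernoulli}
\end{gather}
Here $c_f=\sqrt{dp/d\rho}$ is the sound speed of the gas, and $Q$, $B$ and $c_0$ are constants.

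Now perturb the potential by $\phi$. Equation~\eqref{eq:euler} gives $\delta p=-\rho D\phi$, where $D=\partial_t+v\partial_s+\Omega\partial_\theta$. Hence $\delta\Sigma=-(\Sigma/c^2)D\phi$, with
\begin{equation}
\frac1{c^2}=\frac1{c_f^2}+\frac{\rho\chi}{H}.
\label{eq:korteweg}
\end{equation}
This is Korteweg's classical formula for the wave speed in an elastic duct. Equation~\eqref{eq:mass} becomes $\partial_a(f^{ab}\partial_b\phi)=0$, where
\begin{equation}
f=\Sigma R\left(-\frac{D\otimes D}{c^2}+\partial_s\otimes\partial_s+\frac{\partial_\theta\otimes\partial_\theta}{R^2}\right).
\end{equation}
We have $f^{ab}=\sqrt{-G}\,G^{ab}$ for the acoustic metric
\begin{equation}
G=\frac{\Sigma^2}{c^2}\left[-c^2dt^2+(ds-v\,dt)^2+R^2(d\theta-\Omega\,dt)^2\right],
\label{eq:acoustic}
\end{equation}
so sound obeys $\Box_G\phi=0$. We shall also need the perturbation of the mass flow per radian,
\begin{equation}
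\delta Q=\Sigma R\left(\partial_s\phi-\frac{v}{c^2}D\phi\right)=\sqrt{-G}\,G^{sa}\partial_a\phi .
\label{eq:dQ}
\end{equation}

\subsection{Inverse problem}
\label{sub:inverse}

We consider nozzles for which $R$, $\Sigma$, $v$ and $c$ are smooth and positive on an interval $0<s\le s_1$, and $v$ and $c$ are bounded. We require a sonic point $s_h<s_1$, with $v<c$ for $s<s_h$ and $v=c$ at $s_h$.

We say that such a nozzle \emph{realizes} Eq.~\eqref{eq:kg} if the following holds, for a suitable unit of time and orientation of $\theta$. There is a change of coordinates
\begin{equation}
\begin{gathered}
T=t+T_1(s),\qquad y=y(s),\\
\Theta=\theta-\Omega_0t+\Theta_1(s),
\end{gathered}
\label{eq:map}
\end{equation}
with $\Omega_0$ constant and $y$ increasing from $0$ to $1/r_+$ on $0<s<s_h$. There are also positive functions $\Psi_0(y)$ and $F(y)$ such that
\begin{equation}
(\Box_g-\mu^2)(\Psi_0\phi)=F\,\Box_G\phi\quad\text{for all }\phi .
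\label{eq:def}
\end{equation}
The relation $\Psi=\Psi_0\phi$ then identifies all sound waves with all scalar waves on the exterior. A black hole mode $e^{-i\omega T+im\Theta}$ has laboratory frequency $\omega+m\Omega_0$, so growth and decay rates are preserved.

Setting $\phi=1$ in Eq.~\eqref{eq:def} shows that $\Psi_0$ solves Eq.~\eqref{eq:zero}. By Eq.~\eqref{eq:rescale}, the operators $\Box_{\tilde g}$ and $\Box_G$ are then proportional. Their second-order terms give $G=e^{2\Lambda}\tilde g$ for some function $\Lambda$. Since $\Box_G=e^{-2\Lambda}(\Box_{\tilde g}+\tilde g^{ab}\partial_a\Lambda\,\partial_b)$, their first-order terms force $\Lambda$ to be constant. Thus Eq.~\eqref{eq:def} amounts to
\begin{equation}
G=(Q/K)^2\,\Psi_0^4\,g
\label{eq:isometry}
\end{equation}
for a constant $K>0$ and a positive solution $\Psi_0$ of Eq.~\eqref{eq:zero}.

Restricting Eq.~\eqref{eq:isometry} to a surface of constant $s$, and using $\Sigma R/c=Q/(vc)$, we find
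\begin{align}
vc&=Ky/\Psi_0^2,\label{eq:M1}\\
B/R^2&=\Omega_0+r_+r_-y^2,\label{eq:M2}\\
c^2-v^2&=qR^2 .\label{eq:M3}
\end{align}
Next, Eq.~\eqref{eq:acoustic} gives $G^{ss}=(c^2-v^2)/\Sigma^2$, while Eqs.~\eqref{eq:isometry} and~\eqref{eq:M1} give $G^{yy}=c^2q/(\Sigma R)^2$. Therefore
\begin{equation}
ds=\frac{R^2}{c}\,dy .
\label{eq:M4}
\end{equation}

These four conditions are also sufficient. Assume that they hold, and define
\begin{equation}
V=t-\int_0^s\frac{ds}{c+v},\qquad
\tilde\Theta=\theta-\Omega_0t-\int_0^s\frac{W\,ds}{c+v}.
\label{eq:regularmap}
\end{equation}
Equation~\eqref{eq:M2} gives $d\tilde\Theta-WdV=d\theta-\Omega\,dt$. Equations~\eqref{eq:M3} and~\eqref{eq:M4} give
\begin{align}
&R^2(q\,dV^2+2\,dVdy)\nonumber\\
&\qquad=dV\left[(c^2-v^2)\,dV+2c\,ds\right]\nonumber\\
&\qquad=\left[(c+v)\,dt-ds\right]\left[(c-v)\,dt+ds\right]\nonumber\\
&\qquad=c^2dt^2-(ds-v\,dt)^2 .
\end{align}
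Hence the metric~\eqref{eq:ingoing} is $(yR)^{-2}$ times the bracket in Eq.~\eqref{eq:acoustic}. By Eq.~\eqref{eq:M1}, $\Sigma/c=(Q/K)\Psi_0^2/(yR)$, and Eq.~\eqref{eq:isometry} follows. The map~\eqref{eq:regularmap} is smooth at $v=c$, so the correspondence continues through the future horizon.

\subsection{The nozzle for a field of given mass}
\label{sub:construction}

Let $\Delta>0$ and $\mu^2\ge-3/4$, and take $\Psi_0$ from Eq.~\eqref{eq:legendre}. Choose $y_1>1/r_+$ close enough to the horizon that $\Psi_0>0$ and $|q|\le1$ on $0<y\le y_1$.

We solve Eq.~\eqref{eq:M2} by choosing any $b$ with $0<b<4$ and setting
\begin{equation}
R=\frac{1}{\sqrt{1+by^2}},\qquad B=\Omega_0=\frac{r_+r_-}{b}.
\label{eq:R}
\end{equation}
The unit of length is thus the radius of the inlet. With
\begin{equation}
X=\tfrac12qR^2,\qquad Y=Ky/\Psi_0^2,
\end{equation}
the solution of Eqs.~\eqref{eq:M1} and~\eqref{eq:M3} is
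\begin{equation}
c^2=\sqrt{X^2+Y^2}+X,\qquad v^2=\sqrt{X^2+Y^2}-X .
\label{eq:cv}
\end{equation}
The function $Y$ is positive. It is also bounded, because $Y\sim Ky^{2\nu-1}$ as $y\to0$ and $\nu\ge1/2$. Hence $v$ and $c$ are smooth, positive and bounded, and $v-c$ changes sign at the horizon. Since $X\to1/2$ as $y\to0$, the speed $c$ is bounded away from zero. Equation~\eqref{eq:M4} then defines $s(y)$, and the nozzle has finite length.

We next check that the surface exists in Euclidean space. We have $dR/ds=-byRc$ and $c^2\le|q|R^2+Y$. Since $by^2R^4\le1/4$ and $by^2R^2\le1$,
\begin{equation}
\left(\frac{dR}{ds}\right)^2\le b^2y^2R^4+b^2y^2R^2\,Y\le b\left(\frac14+\sup Y\right).
\end{equation}
This is less than $1$ for small enough $K$. The axial coordinate $\int\sqrt{1-(dR/ds)^2}\,ds$ is then strictly increasing, so the surface is embedded.

It remains to specify the gas and the wall. The quantities $c$, $v$ and $B/R$ are bounded, so we can choose $c_0$ large enough that Eq.~\eqref{eq:bernoulli} gives $c_f>c$ everywhere. With $\rho_0$ the stagnation density, set
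\begin{equation}
\begin{gathered}
\rho=\rho_0\left(\frac{c_f}{c_0}\right)^{1/\kappa},\qquad H=\frac{Q}{\rho Rv},\\
\chi=\frac H\rho\left(\frac1{c^2}-\frac1{c_f^2}\right)>0 .
\end{gathered}
\label{eq:wall}
\end{equation}
Then Eqs.~\eqref{eq:QB}--\eqref{eq:korteweg} hold, and the construction is complete.

Reducing $Q$ narrows the gap without changing the wave equation, so the design is consistent with the thin-gap approximation. For conformal coupling, $\Psi_0^2/y$ is analytic and positive at $y=0$, and the nozzle is smooth up to and including the inlet. For larger masses the inlet flares as $H\propto s^{1-2\nu}$. The gap then fails to be slender in a neighborhood of the inlet, which shrinks to zero with $Q$.

No smaller mass is possible. If $\mu^2<-3/4$, then $\operatorname{Re}\nu<1/2$, and every solution of Eq.~\eqref{eq:zero} satisfies
\begin{equation}
\Psi_0=O\left(y^{1-\operatorname{Re}\nu}|\ln y|\right)=o(y^{1/2})
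\end{equation}
as $y\to0$. By Eq.~\eqref{eq:M1}, the product $vc$ would be unbounded. This argument also applies when $\Delta=0$.

For $\Delta=0$ there is a further restriction. The solutions of Eq.~\eqref{eq:zero} are now combinations of $(r^2-r_+^2)^{(-1\pm\nu)/2}$. Equation~\eqref{eq:M1} requires $\Psi_0$ to have a finite nonzero limit at the horizon, which forces $\nu=1$ and $\Psi_0$ constant. With $\Psi_0=1$ the construction above goes through, the only change being that $v$ touches $c$ at the horizon without exceeding it. We have therefore proved the following.

\begin{result}
\label{res:exist}
On a nonextremal BTZ black hole, Eq.~\eqref{eq:kg} is realized by a force-free annular nozzle if and only if $\mu^2\ge-3/4$. On an extremal one, it is realized if and only if $\mu=0$.
\end{result}

\subsection{Rigid walls}
\label{sub:rigid}

If $\chi=0$, then $c=c_f$, and Eq.~\eqref{eq:bernoulli} becomes a constraint. For a rotating black hole the system is then overdetermined, but it does have a solution. Let $\mathcal M=r_+/r_-$, take the sound speed as the unit of velocity, and set
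\begin{equation}
\begin{aligned}
R&=\cosh(r_-s), & H&=H_0/\sinh(r_-s),\\
v&=\mathcal M\tanh(r_-s),\quad & R\Omega&=-\mathcal M\sech(r_-s).
\end{aligned}
\label{eq:rigid}
\end{equation}
The surface has constant curvature $-r_-^2$. The total speed of the gas equals $\mathcal M$ everywhere, so Eq.~\eqref{eq:euler} holds with constant pressure, density and sound speed. The products $HRv$ and $R^2\Omega$ are constant, as Eq.~\eqref{eq:QB} requires. This is therefore a force-free flow for any barotropic equation of state.

Now put $y=\tanh(r_-s)/r_-$, so that $v=r_+y$ and $R^{-2}=1-r_-^2y^2=dy/ds$. Equations~\eqref{eq:M1}--\eqref{eq:M4} hold with $\Psi_0=1$, $K=r_+$ and $B=\Omega_0=-\mathcal M$. The acoustic metric is thus a \emph{constant} multiple of the rotating BTZ metric.

The slope $dR/ds$ is increasing and equals $r_-^2/\sqrt\Delta$ at the horizon. The surface therefore extends past the horizon exactly when
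\begin{equation}
r_-^4<r_+^2-r_-^2 .
\label{eq:embed}
\end{equation}
For any ratio $r_-/r_+<1$, this holds if $r_+$ is small enough. The Appendix shows that there are no other rigid solutions, which gives the following classification.

\begin{result}
\label{res:rigid}
Let $r_->0$. A rigid annular nozzle carrying a polytropic gas realizes Eq.~\eqref{eq:kg} if and only if $\mu=0$ and Eq.~\eqref{eq:embed} holds. Upstream of the horizon, the nozzle and flow are then given by Eq.~\eqref{eq:rigid}, up to the choice of units and of $H_0$.
\end{result}

As a check, axisymmetric sound in this nozzle obeys $D^2\phi=v\,\partial_s(v^{-1}\partial_s\phi)$. For
\begin{equation}
\phi=e^{-2(r_+\pm r_-)t}\sinh^2(r_-s),
\end{equation}
both sides equal $4r_-^2\phi$. These two decay rates are those of the fundamental $m=0$ Dirichlet QNMs of the massless field~\cite{birmingham}.

\section{Robin boundary conditions in the annular nozzle}
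\label{sec:robin}

\subsection{The inlet condition}

Robin conditions exist for $-1<\mu^2<0$~\cite{ishibashi,dappiaggi}. In view of Result~\ref{res:exist}, we take $\Delta>0$ and $1/2\le\nu<1$, and use the nozzle of Sec.~\ref{sub:construction}. Near the boundary the field has the expansion
\begin{equation}
\Psi=y^{1-\nu}\left[A+O(y^2)\right]+y^{1+\nu}\left[C+O(y^2)\right],
\label{eq:expansion}
\end{equation}
where $A$ and $C$ depend on $T$ and $\Theta$. For modes this is a convergent Frobenius series. The RBC with real parameter $\beta$ is
\begin{equation}
C+\beta A=0,
\label{eq:rbc}
\end{equation}
and the Dirichlet condition is $A=0$. For conformal coupling, Eq.~\eqref{eq:rbc} says that $\partial\psi/\partial r_*=\beta\psi$ at $r_*=0$, where $\psi=\sqrt r\,\Psi$. In the static case, the parameter of Ref.~\cite{omp} is $\beta/\sqrt M$.

We recall the known spectral equation~\cite{birmingham,dappiaggi}. With $z=(r^2-r_+^2)/(r^2-r_-^2)$, the ingoing mode has radial part
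\begin{equation}
z^{\alpha}(1-z)^{(1-\nu)/2}\,\frac{{}_2F_1(a_+,a_-;1+2\alpha;z)}{\Gamma(1+2\alpha)},
\end{equation}
where
\begin{equation}
\alpha=-i\,\frac{\omega r_+-mr_-}{2\Delta},\qquad
a_\pm=\frac{1-\nu}{2}-\frac{i(\omega\pm m)}{2(r_+\pm r_-)} .
\end{equation}
Since $1-z=\Delta y^2+O(y^4)$, the connection formula at $z=1$~\cite{nist} shows that $C+\beta A$ is a constant multiple of the entire function
\begin{equation}
E_\beta(\omega)=\frac{\beta\,\Gamma(1+\nu)}{\Gamma(a_++\nu)\Gamma(a_-+\nu)}-\frac{\Delta^\nu\,\Gamma(1-\nu)}{\Gamma(a_+)\Gamma(a_-)} .
\label{eq:E}
\end{equation}
Its zeros are the Robin quasinormal frequencies.

The function $\Psi_0$ is the mode $\omega=m=0$. It therefore has $A=1$ and $C=-\beta_c$, where
\begin{equation}
\beta_c=\Delta^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,
\frac{\Gamma^2\left(\frac{1+\nu}{2}\right)}{\Gamma^2\left(\frac{1-\nu}{2}\right)} .
\label{eq:betac}
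\end{equation}
For conformal coupling, $\beta_c=2\sqrt\Delta\,\Gamma^2(3/4)/\Gamma^2(1/4)$. At $r_-=0$ this agrees with the critical value in Ref.~\cite{omp}.

We now express $A$ and $C$ in acoustic terms. At fixed $s$, the map $(t,\theta)\mapsto(T,\Theta)$ has unit Jacobian. Equations~\eqref{eq:dQ}, \eqref{eq:isometry} and~\eqref{eq:btz} therefore give
\begin{equation}
\delta Q=\frac QK\,\frac qy\,\Psi_0^2\,\partial_y\phi
=\frac QK\,\frac qy\left(\Psi_0\partial_y\Psi-\Psi\partial_y\Psi_0\right),
\label{eq:wronskian}
\end{equation}
where $\partial_y$ is taken at fixed $T$ and $\Theta$. Insert Eq.~\eqref{eq:expansion}. The terms of order $y^{1-2\nu}$ cancel, and the remainder $O(y^{2-2\nu})$ tends to zero. At the inlet we obtain
\begin{equation}
\phi=A,\qquad \delta Q=\frac{2\nu Q}{K}\,(C+\beta_cA).
\label{eq:dictionary}
\end{equation}
Comparison with Eq.~\eqref{eq:rbc} gives the following.

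\begin{result}
\label{res:robin}
The field $\Psi=\Psi_0\phi$ obeys the RBC~\eqref{eq:rbc} if and only if, at the inlet,
\begin{equation}
\delta Q=\lambda\,\phi,\qquad \lambda=\frac{2\nu Q}{K}\,(\beta_c-\beta).
\label{eq:inlet}
\end{equation}
It obeys the Dirichlet condition if and only if $\phi=0$ there.
\end{result}

The coefficient $\lambda$ depends on neither $\omega$ nor $m$, and no symmetry of the data is assumed. To interpret it, note that $-\partial_t\phi$ is the perturbation of the total head $w+|\nabla\Phi|^2/2$. The time derivative of Eq.~\eqref{eq:inlet} says that the incoming flow accelerates in proportion to the drop in head. For $\lambda>0$, this is the law of a plug of fluid with acoustic inertance $1/\lambda$. The limit $\lambda\to\infty$ is an open end, and $\lambda=0$ is a fixed flow rate.

The acoustic power entering the nozzle per radian is
\begin{equation}
-\partial_t\phi\;\delta Q=-\partial_t\left(\tfrac12\lambda\phi^2\right).
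\end{equation}
Thus the inlet stores the energy $\lambda\phi^2/2$. We call it \emph{passive} if $0\le\lambda\le\infty$, since it then cannot deliver net energy starting from the unperturbed state. A negative $\lambda$ describes an active inlet, such as a feed regulated by feedback according to Eq.~\eqref{eq:inlet}.

\subsection{Nozzle extension and quasinormal modes}

For conformal coupling and $\beta<\beta_c$, the inlet condition can be obtained by extending the nozzle with a short neck. The neck occupies $-\ell<s<0$ and has rigid walls, radius $R=1$ and a constant gap. It carries the same $Q$, $B$ and $c_0$ as the nozzle, so its angular velocity is $\Omega_0$.

At $s=-\ell$ the neck opens into a reservoir, which supplies gas with fixed total head and fixed angular momentum per unit mass. This means that $\partial_t\phi=\partial_\theta\phi=0$ there, and we set $\phi=0$. The junction at $s=0$ is taken to be lossless, so $\phi$ and $\delta Q$ are continuous across it.

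We choose the flow in the neck to be
\begin{equation}
\Sigma_n=\tfrac43\lambda\ell,\qquad v_n=Q/\Sigma_n,\qquad c_n=2v_n ,
\end{equation}
which fixes $c_0$ through Eq.~\eqref{eq:bernoulli}. Since $c_0\to\infty$ as $\ell\to0$, the requirement $c_f>c$ of Sec.~\ref{sub:construction} holds for small $\ell$. The value of $c_0$ enters the gap and the compliance in Eq.~\eqref{eq:wall}, but not the acoustic metric for $s>0$. In laboratory units, a large $c_0$ means a soft wall and a slow flow in the nozzle.

In the neck, write a mode as
\begin{equation}
\phi=e^{-i(\omega+m\Omega_0)t+im\theta}\,e^{-i\omega s/(3v_n)}\,U(s).
\end{equation}
The wave equation and Eq.~\eqref{eq:dQ} become
\begin{equation}
U''=k^2U,\qquad \frac{\delta Q}{\phi}=\lambda\ell\,\frac{U'}{U},
\end{equation}
with $k^2=\frac43\left[m^2-\omega^2/(3v_n^2)\right]$. The reservoir selects $U\propto\sinh k(s+\ell)$. At $s=0$ we then have $\delta Q=\lambda\,k\ell\coth(k\ell)\,\phi$. By Result~\ref{res:robin}, this is Eq.~\eqref{eq:rbc} with $\beta$ replaced by
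\begin{equation}
\beta_\ell=\beta_c-(\beta_c-\beta)\,k\ell\coth(k\ell).
\end{equation}

Fix $m$ and a bounded region of the $\omega$ plane. There $k^2$ stays bounded as $\ell\to0$. For small $\ell$, the function $\beta_\ell$ is therefore holomorphic in $\omega$ and equals $\beta+O(\ell^2)$ uniformly. The QNMs of the extended nozzle, meaning the modes regular at the sonic point, are the zeros of $E_{\beta_\ell}=E_\beta+O(\ell^2)$.

By Hurwitz's theorem, these zeros converge to the zeros of $E_\beta$, with multiplicities, and have no other finite limit points. For a simple zero the error is $O(\ell^2)$. In the limit, the same neck thus gives precisely the Robin spectrum for every $m$. The additional Dirichlet family present in the mirror extension of Ref.~\cite{omp} does not appear.

\subsection{Stability}

We finally compare passivity with the absence of growing modes, for $1/2\le\nu<1$. As in the argument of Hawking and Reall~\cite{hawking}, we work in the frame that rotates with the horizon.

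Let $\phi=f(r_*)e^{-i\omega T+im\Theta}$ and $h^2=\Psi_0^2/y$. Equation~\eqref{eq:rescale} gives
\begin{equation}
(h^2f')'+h^2\left[(\omega-mW)^2-m^2q\right]f=0,
\label{eq:radial}
\end{equation}
where primes now denote $d/dr_*$. Define
\begin{equation}
\Omega_H=\frac{r_-}{r_+},\quad \sigma=\omega-m\Omega_H,\quad \zeta=1-r_+^2y^2 .
\end{equation}
Then $W=\Omega_H(1-\zeta)$ and $q=(1-\Omega_H^2)\zeta+\Omega_H^2\zeta^2$. The bracket in Eq.~\eqref{eq:radial} equals
\begin{equation}
\sigma^2+2m\Omega_H\zeta\,\sigma-m^2(1-\Omega_H^2)\,\zeta .
\end{equation}

Suppose that $\operatorname{Im}\omega>0$. The ingoing solution $f\sim e^{-i\sigma r_*}$ then decays exponentially as $r_*\to-\infty$. At $r_*=0$, Eqs.~\eqref{eq:wronskian} and~\eqref{eq:inlet} give $h^2f'=-(K\lambda/Q)f$. Both $h^2$ and $h^{-2}$ are integrable near $r_*=0$, so we may multiply Eq.~\eqref{eq:radial} by $\bar f$ and integrate by parts. We find
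\begin{equation}
I_2\,\sigma^2+2I_1\,\sigma-I_0=0,
\label{eq:quadratic}
\end{equation}
with the real coefficients
\begin{align}
I_2&=\int h^2|f|^2dr_*,\qquad I_1=m\Omega_H\int h^2\zeta|f|^2dr_*,\nonumber\\
I_0&=\int h^2\left[|f'|^2+m^2(1-\Omega_H^2)\zeta|f|^2\right]dr_*\nonumber\\
&\quad+\frac{K\lambda}{Q}|f(0)|^2 .
\end{align}
The last term is absent for the Dirichlet condition. Since $\Omega_H<1$ and $\zeta>0$, a passive inlet gives $I_0\ge0$, while $I_2>0$. Both roots of Eq.~\eqref{eq:quadratic} are then real, which contradicts $\operatorname{Im}\sigma>0$.

Conversely, let $\beta>\beta_c$. Take $m=0$ and $\omega=i\eta$ with $\eta\ge0$, so that $a_\pm>0$. The equation $E_\beta=0$ reads
\begin{equation}
\beta=\Delta^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,
\frac{\Gamma(a_++\nu)\Gamma(a_-+\nu)}{\Gamma(a_+)\Gamma(a_-)} .
\label{eq:betaomega}
\end{equation}
The right side is continuous in $\eta$ and equals $\beta_c$ at $\eta=0$. It tends to $+\infty$ with $\eta$, because $\Gamma(a+\nu)/\Gamma(a)\sim a^\nu$. Hence there is a solution with $\eta>0$, which is a growing mode. This proves our last statement.

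\begin{result}
\label{res:stable}
For $r_-<r_+$ and $-3/4\le\mu^2<0$, a Robin or Dirichlet condition admits no exponentially growing mode, for any $m$, if and only if the corresponding inlet is passive.
\end{result}

The instabilities themselves were found in Ref.~\cite{dappiaggi}. Result~\ref{res:stable} extends the link between realizability and stability, observed in Ref.~\cite{omp} for the static conformal mode $m=0$, to all of these spins, masses and modes.

Result~\ref{res:robin} also holds for $\lambda<0$. An active inlet therefore reproduces the superradiant modes of Ref.~\cite{dappiaggi} and the clouds of Ref.~\cite{clouds}. The value of $\beta$ for a cloud is given by Eq.~\eqref{eq:betaomega} at $\omega=m\Omega_H$, where $a_\pm=(1-\nu)/2\mp im/(2r_+)$ are complex conjugates. By the argument above, any active inlet also supports a growing axisymmetric mode.

\section{Summary and conclusion}
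\label{sec:conclusion}

A swirling flow in a thin annular nozzle can reproduce the Klein-Gordon equation on the entire exterior of a rotating BTZ black hole, for all angular modes at once and with no external force. For nonextremal black holes this is possible exactly when $\mu^2l^2\ge-3/4$. With rigid walls and nonzero rotation only the massless field remains, and its nozzle is given by Eq.~\eqref{eq:rigid}. Robin conditions become an inertance at the inlet, and the passive inlets give exactly the stable conditions. Compared with Ref.~\cite{omp}, the model uses one more ingredient, the elastic wall. Result~\ref{res:rigid} shows that, among annular nozzles with a polytropic gas, this ingredient is unavoidable for an exact model of RBCs on a rotating black hole.

Our statements concern linear potential perturbations of an inviscid flow in the thin-gap limit, with a wall that has no inertia, tension or damping. We have not estimated the corrections to these idealizations. Dissipation deserves particular attention where the gas moves faster than the waves relative to the walls, since it can then amplify waves of negative energy. In the elastic nozzle, the total speed at the inlet is below $c$ if $b>r_+r_-$, which can be arranged whenever $J<8l$. The rigid nozzle is supersonic throughout.

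\appendix*
\section{Classification of rigid nozzles}

Suppose that a rigid nozzle realizes Eq.~\eqref{eq:kg} with $r_->0$, and put $u=y^2$. By Result~\ref{res:exist}, $\nu\ge1/2$.

The right side of Eq.~\eqref{eq:M2} is not constant, so $B\ne0$ and $R^{-2}$ is an affine function of $u$. Since $c$ is bounded, Eq.~\eqref{eq:M3} shows that $R$ stays bounded as $u\to0$. We may therefore choose the unit of length so that
\begin{equation}
R^{-2}=1+bu,\qquad b=r_+r_-/B\ne0 .
\end{equation}
The radius is finite at the horizon, so
\begin{equation}
b>-r_+^2 .
\label{eq:bbound}
\end{equation}

Solving Eq.~\eqref{eq:M3} together with Eq.~\eqref{eq:bernoulli}, in which now $c_f=c$, we obtain
\begin{align}
(1+\kappa)\,c^2&=c_0^2-\kappa B^2(1+bu)+\frac{\kappa\,q}{1+bu},\label{eq:Ac}\\
(1+\kappa)\,v^2&=c_0^2-\kappa B^2(1+bu)-\frac{q}{1+bu}.\label{eq:Av}
\end{align}
Thus $v^2c^2$ is a rational function of $u$. Its only possible finite pole is at $u=-1/b$ and has order at most two. On the other hand, Eq.~\eqref{eq:M1} gives
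\begin{equation}
v^2c^2=K^2u/\Psi_0^4 .
\label{eq:Aproduct}
\end{equation}

We first show that $\mu=0$ and that $\Psi_0$ is constant. For $\Delta=0$ this was shown in Sec.~\ref{sub:construction}. For $\Delta>0$, the product $vc$ is positive at the horizon, so $\Psi_0$ is bounded there. Hence $\Psi_0\propto P_j(\xi)$ with $j\ge-1/4$. By Eq.~\eqref{eq:Aproduct} and analytic continuation, $P_j^4$ is a rational function on $\xi>-1$.

If $j$ is not an integer, $P_j$ diverges logarithmically as $\xi\to-1$~\cite{nist}, which is incompatible with $P_j^4$ being rational. If $j$ is a positive integer, $P_j$ has a simple zero in $-1<\xi<1$. This zero lies at a finite positive value of $u$, where the right side of Eq.~\eqref{eq:Aproduct} has a pole of order four. That is also impossible. Therefore $j=0$, so $\mu=0$ and $\Psi_0$ is constant.

Now $v^2c^2$ is proportional to $u$ and has no finite pole. The product of Eqs.~\eqref{eq:Ac} and~\eqref{eq:Av} has a double pole at $u=-1/b$ unless $q$ vanishes there. Hence $b=-r_+^2$ or $b=-r_-^2$. By Eq.~\eqref{eq:bbound}, the black hole is nonextremal and
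\begin{equation}
b=-r_-^2,\qquad B=-r_+/r_- .
\end{equation}
With these values $q/(1+bu)=1-r_+^2u$, and the terms linear in $u$ cancel in Eq.~\eqref{eq:Ac}. So $c$ is constant. Equation~\eqref{eq:M3} gives $v^2=c^2-1+r_+^2u$, which is proportional to $u$ only if $c=1$. Thus $v=r_+y$.

Finally, Eq.~\eqref{eq:M4} integrates to $y=\tanh(r_-s)/r_-$, and Eq.~\eqref{eq:QB} fixes $H$ up to a constant factor. This is the solution~\eqref{eq:rigid}. At the horizon, $dR/ds=r_-^2/\sqrt\Delta$ and $d^2R/ds^2>0$. A smooth continuation with $|dR/ds|\le1$ therefore requires Eq.~\eqref{eq:embed}, which completes the proof of Result~\ref{res:rigid}.

\end{document}
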